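\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand\eps{\varepsilon}
\newcommand\vol{\mathrm{vol}}
\newcommand\tO{\widetilde O}
\newcommand\cP{\mathcal P}
\newcommand\bG{\overline G}
\newcommand\Blocks{\mathrm{Blocks}}

\title{Deterministic Edge Connectivity by Maximum Adjacency Scans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kawarabayashi and Thorup that the
edge connectivity of a simple graph can be computed deterministically in
near-linear time. As in their work, the task is to contract a graph with $n$
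vertices and minimum degree $\delta$ to a multigraph with $\tO(n/\delta)$
vertices and $\tO(n)$ edges without losing any non-trivial minimum cut. We
obtain the strongest form of their contraction theorem, which also keeps the
near-minimum cuts.

Earlier deterministic algorithms find the contraction by decomposing the graph
along cuts of low conductance, using PageRank, local flows, or an expander
decomposition. The simplest of them do not achieve near-linear time.

Our contraction has one subroutine, the maximum adjacency scan of Nagamochi and
Ibaraki. We apply it to auxiliary graphs that record common neighbors. In these
graphs a small edge cut of the input becomes a vertex separator that is much
smaller than the degrees. The contraction takes $O(m\log\delta)$ time on a graph
with $m$ edges, and its analysis is elementary and self-contained.
\end{abstract}

\section{Introduction}
All graphs in this paper are undirected and unweighted. A {\em multigraph\/} may
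have parallel edges, while a {\em simple graph\/} may not. A {\em cut\/} divides
the vertices into two non-empty {\em sides}, and its {\em size\/} is the number
of edges between them. A cut of least size is a {\em min-cut}, and that size is
the {\em edge connectivity}. Our input is a connected simple graph $G=(V,E)$
with $n\geq 2$ vertices, $m$ edges, minimum degree $\delta$, and edge
connectivity $\lambda\leq\delta$.

Kawarabayashi and Thorup~\cite{KT19} showed that a min-cut of $G$ can be found
deterministically in $\tO(m)$ time, where $\tO$ suppresses factors
polylogarithmic in $n$. Our purpose is to give a simple proof of this result.

\subsection{Previous work}
For simple graphs, $O(mn)$ time was achieved by Podderyugin~\cite{Po73} and by
Matula~\cite{Ma87}, the latter using a dominating set. In 1992, Nagamochi and
Ibaraki~\cite{NI92} published a linear time scan that finds sparse certificates
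for both edge and vertex connectivity. Gabow~\cite{Gab95} gave an algorithm that
is near-linear when $\lambda$ is polylogarithmic, and Karger~\cite{Kar00} gave a
near-linear time Monte Carlo algorithm for all $\lambda$.

The deterministic algorithm of Kawarabayashi and Thorup~\cite{KT19} contracts
$G$ until Gabow's algorithm becomes affordable. The sets to contract are found
by repeatedly removing low-conductance cuts obtained from PageRank, and the
running time is estimated at $O(m\log^{12}n)$. Henzinger, Rao, and
Wang~\cite{HRW20} replaced PageRank by local flows within the same framework,
getting $O(m(\log n)^2(\log\log n)^2)$ time. For weighted graphs, Li~\cite{Li21}
obtained deterministic $m^{1+o(1)}$ time, and Henzinger, Li, Rao, and
Wang~\cite{HLRW24} obtained $\tO(m)$ time by extending the local flow approach.

There are two lines of simplification. One gives up determinism: Ghaffari,
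Nowicki, and Thorup~\cite{GNT20} contract two random edges from each vertex, and
Apers et al.~\cite{AEG22} contract random stars. The other gives up near-linear
time. Saranurak~\cite{Sar21} derived the contraction from one call to the
deterministic expander decomposition of Chuzhoy et al.~\cite{CGL20}, followed by
the trimming and shaving of~\cite{KT19}. El-Hayek, Henzinger, and
Zheng~\cite{EHZ26} recently showed that a single, stricter shaving suffices.
Both algorithms take $m^{1+o(1)}$ time, and both leave the main work to the
expander decomposition. It is noted in~\cite{EHZ26} that no simplification was
known that retains near-linear time.

\subsection{Main results}
We give a deterministic algorithm that finds a min-cut of a simple graph in
$O(m\log^4 n)$ time. Like the earlier ones, it first contracts the graph and
then calls Gabow's algorithm. The difference lies in the contraction, for which
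we rely on no outside result. It uses no diffusion, flow, or expander, it has no
recursion, and its data structures are lists, counters, and a bucket queue. The
worst-case time bound lies between those of~\cite{KT19} and~\cite{HRW20}.

\subsection{Technical result}
A cut is {\em non-trivial\/} if both sides have at least two vertices. To {\em
contract\/} a vertex set is to merge it into one vertex and discard the
resulting loops. Contractions {\em preserve\/} a cut if each contracted set lies
within one of its sides. Throughout the paper we write $\lg=\log_2$ and
\[L=\lfloor\lg\delta\rfloor+1.\]

\begin{theorem}\label{thm:main}
Given a connected simple graph $G$ and $\eps\in(0,1]$, we can deterministically,
in $O(mL)$ time, contract disjoint vertex sets of $G$ so that the resulting
multigraph $\bG$ has $O(nL^3/\eps)$ edges and $O(nL^3/(\eps\delta))$ vertices,
and so that every non-trivial cut of size at most $\lambda+(1-\eps)\delta$ is
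preserved.
\end{theorem}

For constant $\eps$, this is the strong form of the contraction theorem
of~\cite{KT19}, with explicit logarithms. Since $n\leq 2m/\delta$, the case
$\eps=1$ gives their basic form: $\tO(m/\delta)$ edges remain, and all
non-trivial min-cuts are preserved.

To get a min-cut from Theorem~\ref{thm:main}, we use the same finishing tool
as~\cite{KT19}. Gabow's deterministic algorithm~\cite[pp.~268--269]{Gab95} finds
a min-cut of a connected multigraph with $n'$ vertices, $m'$ edges, and edge
connectivity $\lambda'$ in $O(m'+\lambda'^2n'\log n')$ time.

\begin{corollary}\label{cor:mincut}
A min-cut of a connected simple graph can be found deterministically in time
$O(mL+\delta nL^3\log n)=O(m\log^4 n)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps=1$, but leave one vertex $v$ of degree
$\delta$ out of the contracted sets. This adds at most one vertex and $\delta$
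edges. Every cut of the resulting multigraph is a cut of $G$. If $G$ has a
non-trivial min-cut, then it is preserved. Otherwise the cut around $v$ is a
min-cut, and this cut is preserved. So the multigraph has edge connectivity
$\lambda\leq\delta$, and Gabow's algorithm finds a min-cut in
$O(\delta nL^3\log n)$ time. Finally, $\delta n\leq 2m$.
\end{proof}

The near-linear time construction in~\cite{KT19} of the cactus of all min-cuts
uses only the statement of the contraction theorem, so it too can be based on
Theorem~\ref{thm:main}.

\subsection{Small cuts and common neighbors}
We name a cut by one of its sides $S$, and write $\partial S$ for the set of
edges that cross it. We call the cut {\em light\/} if $|\partial S|\leq2\delta$.
All the cuts to be preserved in Theorem~\ref{thm:main} are light. When a light
cut is under discussion, $x(v)$ denotes the number of its edges incident to $v$.
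Thus
\begin{equation}\label{eq:total}
\sum_{v\in V}x(v)\leq 4\delta .
\end{equation}

\begin{observation}\label{obs:common}
Fix a light cut and a number $\tau>0$, and let
$X_\tau=\{v\in V\mid x(v)\geq\tau/2\}$. Then $|X_\tau|\leq 8\delta/\tau$. If two
vertices on opposite sides have at least $\tau$ common neighbors, then at least
one of the two is in $X_\tau$.
\end{observation}
\begin{proof}
The size bound follows from \eqref{eq:total}. If $u$ and $v$ are on opposite
sides, then each common neighbor is joined to $u$ or to $v$ by a cut edge. Hence
$x(u)+x(v)\geq\tau$.
\end{proof}

So in any auxiliary graph where adjacent vertices have at least $\tau$ common
neighbors in $G$, the two sides of a light cut are separated by $8\delta/\tau$
{\em vertices}, no matter how many edges the auxiliary graph has.

\subsection{The overall algorithm}
A maximum adjacency scan with threshold $t$ divides a graph into blocks, leaving
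on average at most $t$ edges per vertex between blocks. No block is split by a
cut of $t$ edges, or by a separator of $t$ vertices. The scan makes progress
when the degrees are well above $t$. Applied to $G$ itself it may achieve
nothing, because the degrees can be as small as the min-cut.

Observation~\ref{obs:common} lets us raise the degrees without enlarging the
separator. We greedily pick $O(nL/\delta)$ stars so that, for every vertex other
than their centers, most neighbors lie in $\Theta(L)$ stars. By averaging, such
a vertex then has a scale $\tau$ at which it shares $\tau$ neighbors with
$32\delta/\tau$ centers. This is four times the size of the separator. One scan
for each scale groups the vertices into $\tO(n/\delta)$ parts, and every light
cut follows these parts except at $O(L)$ vertices. One more scan merges the
parts into clusters with $\tO(n)$ edges between them. Finally, we shave off the
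vertices that have many edges leaving their cluster, which removes the
exceptions, and we contract what is left.

Several ingredients are borrowed. The scan is from~\cite{NI92}, and its behavior
on cuts that mix vertices and edges was studied in~\cite{FIN93,EIR98}. The
shaving of loose vertices is from~\cite{KT19}, used without trimming as
in~\cite{EHZ26}. Scanning a contracted graph to reduce its number of edges is
done in~\cite{GNT20}, and partitions that cuts follow up to a small volume are
central to~\cite{KT19,Li21,HLRW24}. Our stars are in the spirit
of~\cite{Ma87,AEG22}, and common neighborhoods are used for vertex connectivity
in~\cite{JNSY25}. The step that we believe is new is
Proposition~\ref{prop:parts}, which obtains such a partition from vertex
separators in the auxiliary graphs.

\subsection{Notation}
We write $N(v)$ for the set of neighbors of $v$ in $G$, and $d(v)=|N(v)|$ for
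its degree. The {\em volume\/} of $W\subseteq V$ is $\vol(W)=\sum_{v\in W}d(v)$.
Degrees in another graph $H$ are written $d_H(v)$. For a partition $\cP$ of $V$,
the multigraph $G/\cP$ is obtained by contracting every part. The symbol
$\triangle$ denotes symmetric difference.

\subsection{Contents}
Section~\ref{sec:scan} describes the scan. Section~\ref{sec:parts} states the
full contraction algorithm and analyzes the partition into parts.
Section~\ref{sec:cores} treats the clusters and the shaving, and completes the
proof of Theorem~\ref{thm:main}.

\section{Blocks by maximum adjacency}\label{sec:scan}
Algorithm~\ref{alg:blocks} scans the vertices of a loopless multigraph $H$ one
at a time. The {\em attachment\/} $a(v)$ of an unscanned vertex is its number of
edges to scanned vertices. We always scan a vertex of largest attachment, and we
open a new {\em block\/} whenever this attachment is at most a given real
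threshold $t\geq0$. In particular, the first vertex opens a block.

\begin{algorithm}[ht]
\caption{$\Blocks(H,t)$}\label{alg:blocks}
$a(v)\leftarrow 0$ for all vertices $v$ of $H$\;
\While{some vertex is unscanned}{
  choose an unscanned vertex $v$ with $a(v)$ largest\;
  \lIf{$a(v)\leq t$}{open a new block}
  put $v$ in the newest block and mark it scanned\;
  \lForEach{edge $(v,w)$ with $w$ unscanned}{$a(w)\leftarrow a(w)+1$}
}
\end{algorithm}

We keep the unscanned vertices in buckets indexed by attachment. Each edge moves
one vertex up by one bucket. The index of the highest non-empty bucket therefore
rises, and hence also falls, by at most the number of edges in total. So the
scan takes linear time.

The following lemma is a version of the known properties of the
scan~\cite{NI92,FIN93,EIR98}. We prove it in the form that we need.

\begin{lemma}\label{lem:blocks}
The blocks produced by $\Blocks(H,t)$ have the following properties.
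\begin{itemize}
\item[(i)] Every vertex has at most $t$ edges to earlier blocks.
\item[(ii)] Let the vertices of $H$ be divided into three possibly empty sets
$A$, $X$, and $B$, where no vertex of $X$ is incident to parallel edges. If
$|X|$ plus the number of edges between $A$ and $B$ is at most $t$, then no block
meets both $A$ and $B$.
\end{itemize}
\end{lemma}
\begin{proof}
When a block is opened, the scanned vertices are those of the earlier blocks,
and all attachments are at most $t$. This proves (i).

For (ii), let $q$ count the scanned vertices of $X$ together with the edges
between $A$ and $B$ that have a scanned end. Then $q\leq t$ at all times. Call
each of the sets $A$ and $B$ {\em idle\/} unless it contains the most recently
scanned vertex of $A\cup B$. We claim that after each scan,
\begin{equation}\label{eq:idle}
a(w)\leq q\quad\text{for every unscanned vertex $w$ in an idle set.}
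\end{equation}
This holds at the start. Scanning a vertex of $X$ raises $q$ by one, raises each
attachment by at most one, and does not change which sets are idle.

Now suppose that we scan $v\in A$; the case $v\in B$ is symmetric. Afterwards
only $B$ is idle, so consider an unscanned $w\in B$. Just before the scan we
have $a(w)\leq q$. Indeed, if $B$ is idle at that point, this is
\eqref{eq:idle}. If not, then $A$ is idle, and the choice of $v$ gives
$a(w)\leq a(v)\leq q$. The scan raises $a(w)$ by the number of edges between $v$
and $w$, and each of these edges is newly counted in $q$. This proves the claim.

By \eqref{eq:idle}, a vertex chosen from an idle set has attachment at most $t$,
so it opens a new block. Hence a new block is opened whenever the scan passes
from $A$ to $B$ or from $B$ to $A$, and (ii) follows.
\end{proof}

\section{The contraction algorithm: stars, scales, and parts}\label{sec:parts}
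We fix the parameter
\[K=64L,\]
and we call the $L$ numbers $1,2,4,\ldots,2^{L-1}$ the {\em scales}. They are
the powers of two that are at most $\delta$. The whole contraction is given in
Algorithm~\ref{alg:contract}.

\begin{algorithm}[ht]
\caption{Contract$(G,\eps)$}\label{alg:contract}
\lIf{$\delta<4K/\eps$}{contract the blocks of $\Blocks(G,2\delta)$ and stop}
\ForEach(\tcp*[f]{Section \ref{sec:stars}}){vertex $v$}{
  \If{at least $\delta/2$ neighbors of $v$ lie in fewer than $K$ stars}{
    make $v$ a center, with $\lceil\delta/2\rceil$ of these neighbors as its
    star $Z_v$\;}
}
\ForEach(\tcp*[f]{Section \ref{sec:scales}}){non-center $u$}{
  choose a scale $\tau$ with $|Z_c\cap N(u)|\geq\tau$ for at least
  $32d(u)/\tau$ centers $c$\;
  put $u$ in the graph $H_\tau$, adjacent to all centers $c$ with
  $|Z_c\cap N(u)|\geq\tau$\;
}
\ForEach(\tcp*[f]{Section \ref{sec:grouping}}){scale $\tau$ and block $P$ of
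$\Blocks(H_\tau,8\delta/\tau)$}{
  group into a part the non-centers in $P$ with at least half of their
  $H_\tau$-neighbors in $P$\;
}
make every other vertex a part by itself, and let $\cP$ be the set of parts\;
let the clusters be the blocks of $\Blocks(G/\cP,(K+2)\delta)$
\tcp*{Section \ref{sec:cores}}
call $v\in V$ loose if at least $\eps d(v)/4$ of its edges leave its cluster\;
in each cluster, contract the set of vertices that are not loose\;
\end{algorithm}

This section is about the partition $\cP$. We will prove:

\begin{proposition}\label{prop:parts}
The partition $\cP$ has $O(nL^2/\delta)$ parts and is computed in $O(mL)$ time.
For every light cut $S$, there is a union $S^*$ of parts with
$\vol(S\triangle S^*)\leq K\delta$.
\end{proposition}

\subsection{Centers and stars}\label{sec:stars}
The first loop visits the vertices once, in any order, and makes some of them
{\em centers}. Let $C$ be the set of centers. Each center $c$ has one {\em
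star\/} $Z_c\subseteq N(c)$, which does not include $c$ itself. For a center $c$
and a non-center $u$, define their {\em overlap\/} as
\[w(c,u)=|Z_c\cap N(u)|\leq\delta.\]

\begin{lemma}\label{lem:stars}
Every vertex lies in at most $K$ stars, and $|C|\leq 2Kn/\delta$. Every
non-center $u$ has $\sum_{c\in C}w(c,u)\geq Kd(u)/2$.
\end{lemma}
\begin{proof}
A vertex is added to a star only while it lies in fewer than $K$ stars. So the
stars have total size at most $Kn$, and each has size at least $\delta/2$. When
a non-center $u$ was visited, more than $d(u)-\delta/2\geq d(u)/2$ of its
neighbors were already in $K$ stars. Each of these neighbors contributes $K$ to
the sum.
\end{proof}

\subsection{Choosing a scale}\label{sec:scales}
The overlaps of a vertex may be few and large, as in a clique, or many and
small, as in a graph of high girth. The next lemma covers these cases and all
those in between, and shows that the choice in the second loop is possible.

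\begin{lemma}\label{lem:scale}
For every non-center $u$ there is a scale $\tau$ such that at least
$32d(u)/\tau$ centers $c$ have $w(c,u)\geq\tau$.
\end{lemma}
\begin{proof}
Let $k_\tau$ be the number of centers with $w(c,u)\geq\tau$. An integer
$w\in[0,\delta]$ is at most the sum of the scales that do not exceed it.
Therefore
\[\sum_\tau \tau k_\tau\;\geq\;\sum_{c\in C}w(c,u)\;\geq\;Kd(u)/2\;=\;32Ld(u).\]
The sum on the left has $L$ terms, so one of them is at least $32d(u)$.
\end{proof}

Each non-center chooses one such scale. The simple bipartite graph $H_\tau$ has
all the centers in one class, and the non-centers that chose $\tau$ in the
other. Its edges are the pairs $(c,u)$ with $w(c,u)\geq\tau$. We scan it with
threshold $t_\tau=8\delta/\tau$. For every non-center $u$ in $H_\tau$, we have
\begin{equation}\label{eq:degree}
d_{H_\tau}(u)\;\geq\;32d(u)/\tau\;\geq\;4t_\tau .
\end{equation}

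\subsection{From blocks to parts}\label{sec:grouping}
A non-center in $H_\tau$ is {\em settled\/} if at least half of its neighbors in
$H_\tau$ are in its own block. The settled vertices of a block, if there are
any, form one part of $\cP$. The centers and the unsettled non-centers form
singleton parts.

\begin{lemma}\label{lem:count}
There are at most $(2L+1)|C|$ parts.
\end{lemma}
\begin{proof}
Fix a scale $\tau$. A block with a settled vertex contains a center, so at most
$|C|$ blocks give rise to a part.

By \eqref{eq:degree}, an unsettled non-center has more than $2t_\tau$ edges
leaving its block. By Lemma~\ref{lem:blocks}~(i), at most $t_\tau$ of them go to
earlier blocks, so more than $t_\tau$ go to centers in later blocks. By
Lemma~\ref{lem:blocks}~(i) applied to the centers, $H_\tau$ has at most
$t_\tau|C|$ such edges in all. Hence $H_\tau$ has at most $|C|$ unsettled
non-centers.

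We thus get at most $2|C|$ parts for each scale, and $|C|$ more for the centers.
\end{proof}

\begin{lemma}\label{lem:misplaced}
For every light cut $S$, there is a union $S^*$ of parts with
$\vol(S\triangle S^*)\leq K\delta$.
\end{lemma}
\begin{proof}
We will assign each part to a side of the cut, and let $S^*$ be the union of the
parts assigned to $S$. Then $S\triangle S^*$ is the set of {\em misplaced\/}
vertices, those whose part is assigned to the side not containing them. The
centers and the unsettled non-centers are assigned to their own sides.

Consider a scale $\tau$ and the set $X_\tau$ of Observation~\ref{obs:common},
which has size at most $t_\tau$. Adjacent vertices of $H_\tau$ have at least
$\tau$ common neighbors in $G$, so no edge of $H_\tau$ joins
$S\setminus X_\tau$ to $(V\setminus S)\setminus X_\tau$. By
Lemma~\ref{lem:blocks}~(ii), for each block $P$ of $H_\tau$, the set
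$P\setminus X_\tau$ lies on one side of the cut. We assign the part formed from
$P$, if there is one, to this side.

Suppose that a settled vertex $u\in P$ is misplaced. By \eqref{eq:degree}, the
number of its $H_\tau$-neighbors in $P\setminus X_\tau$ is at least
\[d_{H_\tau}(u)/2-t_\tau\;\geq\;d_{H_\tau}(u)/4\;\geq\;8d(u)/\tau .\]
Let $c$ be one of these centers. It is on the side opposite to $u$, and
$x(c)<\tau/2$. So, of the at least $\tau$ vertices $r\in Z_c\cap N(u)$, more
than $\tau/2$ are on the side of $c$, and for each of them $(u,r)$ is a cut
edge. This gives at least $(8d(u)/\tau)(\tau/2)=4d(u)$ pairs $(c,r)$ with
$r\in Z_c$ and $(u,r)\in\partial S$. Each $r$ lies in at most $K$ stars, so
\[x(u)\geq 4d(u)/K.\]
Summing over the misplaced vertices and using \eqref{eq:total}, we get
$\vol(S\triangle S^*)\leq (K/4)\cdot4\delta=K\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parts}]
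By Lemmas~\ref{lem:stars}, \ref{lem:count}, and~\ref{lem:misplaced}, only the
running time remains to be checked. The stars are built in $O(m)$ time, and with
each vertex we store the list of the at most $K$ stars containing it. For a
non-center $u$, we go through the lists of its neighbors, incrementing a counter
for each center that we meet. This gives all the non-zero overlaps $w(c,u)$ in
$O(Kd(u))$ time. A center $c$ counts towards at most $w(c,u)$ scales, and
$\sum_c w(c,u)\leq Kd(u)$, so we find the scale of $u$ and reset the counters
within the same time bound. Together the graphs $H_\tau$ have at most $Ln$
vertices and $2Km$ edges. Scanning them and forming the parts thus takes $O(mL)$
time.
\end{proof}

\section{Clusters, cores, and loose vertices}\label{sec:cores}
It remains to get few edges between the parts, and to deal with the misplaced
vertices. Until the proof of Theorem~\ref{thm:main}, we assume that the test in
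the first line of Algorithm~\ref{alg:contract} fails, that is,
\begin{equation}\label{eq:large}
K\leq\eps\delta/4 .
\end{equation}

\subsection{Merging parts into clusters}
We scan $G/\cP$ with threshold $(K+2)\delta$. Each block, viewed as a set of
vertices of $G$, is called a {\em cluster}. Let $\mu$ be the number of edges
between different clusters.

\begin{lemma}\label{lem:clusters}
We have $\mu=O(nL^3)$. For every light cut $S$, the set $S^*$ of
Proposition~\ref{prop:parts} is a union of clusters.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:blocks}~(i) gives $\mu\leq(K+2)\delta|\cP|=O(nL^3)$. An edge
leaving $S^*$ is in $\partial S$ or has an end in $S\triangle S^*$. So at most
$2\delta+K\delta$ edges leave $S^*$, and the second claim is
Lemma~\ref{lem:blocks}~(ii) with $X=\emptyset$.
\end{proof}

\subsection{Shaving}
A vertex $v\in V$ is {\em loose\/} if at least $\eps d(v)/4$ of its edges leave
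its cluster. The {\em core\/} of a cluster consists of its vertices that are not
loose, and $\bG$ is obtained from $G$ by contracting the non-empty cores.

\begin{lemma}\label{lem:cores}
Contracting the cores preserves every non-trivial cut $S$ of size at most
$\lambda+(1-\eps)\delta$.
\end{lemma}
\begin{proof}
The cut is light. Let $W=S\triangle S^*$, and note that
$|W|\leq\vol(W)/\delta\leq K$. Each cluster lies inside or outside $S^*$. Hence
two vertices of the same cluster are on opposite sides of $S$ if and only if
exactly one of them is in $W$. It therefore suffices to show that all vertices
of $W$ are loose.

Suppose that $v\in W$ is not loose. A neighbor of $v$ on the same side of $S$ is
either outside the cluster of $v$ or in $W$. As $G$ is simple, \eqref{eq:large}
shows that the number of edges from $v$ to its own side is less than
\[\eps d(v)/4+K\;\leq\;\eps d(v)/2 .\]
Move $v$ to the other side. Since $S$ is non-trivial, we still have a cut. Its
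size has dropped by more than $(1-\eps/2)d(v)-\eps d(v)/2\geq(1-\eps)\delta$, so
it is below $\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\delta<4K/\eps$, so that we just contract the blocks of
$\Blocks(G,2\delta)$. By Lemma~\ref{lem:blocks}, this preserves all light cuts
and leaves at most $2\delta n<8Kn/\eps$ edges. The number of vertices is at most
$n<4Kn/(\eps\delta)$, and the time is $O(m)$.

Otherwise \eqref{eq:large} holds, and Lemma~\ref{lem:cores} shows that the
required cuts are preserved. The edges between clusters have $2\mu$ ends, and a
loose vertex $v$ accounts for at least $\eps d(v)/4$ of them. So the loose
vertices have volume at most $8\mu/\eps$. An edge of $\bG$ joins two clusters or
has a loose end, and a vertex of $\bG$ is a contracted core or a loose vertex.
Thus $\bG$ has at most
\[\mu+8\mu/\eps=O(nL^3/\eps)\ \text{ edges}\quad\text{and}\quad
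|\cP|+8\mu/(\eps\delta)=O(nL^3/(\eps\delta))\ \text{ vertices.}\]
We find $\cP$ in $O(mL)$ time by Proposition~\ref{prop:parts}, and the last
scan, the shaving, and the contractions take $O(m)$ time.
\end{proof}

\subsection{Log-factors}
The three factors of $L$ in the size of $\bG$ come from the $K$ stars per vertex
in Lemma~\ref{lem:stars}, the $L$ scales in Lemma~\ref{lem:count}, and the
threshold $(K+2)\delta$ in Lemma~\ref{lem:clusters}. They enter the running time
only through the final call to Gabow's algorithm, which contributes the fourth
logarithm in Corollary~\ref{cor:mincut}. We have not tried to reduce them, and
we do not match the worst-case bound of~\cite{HRW20}.

\begin{thebibliography}{99}

\bibitem{AEG22}
S.~Apers, Y.~Efron, P.~Gawrychowski, T.~Lee, S.~Mukhopadhyay, and D.~Nanongkai.
\newblock Cut query algorithms with star contraction.
\newblock In {\em Proc. 63rd FOCS}, 2022. arXiv:2201.05674.

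\bibitem{CGL20}
J.~Chuzhoy, Y.~Gao, J.~Li, D.~Nanongkai, R.~Peng, and T.~Saranurak.
\newblock A deterministic algorithm for balanced cut with applications to
dynamic connectivity, flows, and beyond.
\newblock In {\em Proc. 61st FOCS}, 2020.

\bibitem{EHZ26}
A.~El-Hayek, M.~Henzinger, and D.~W. Zheng.
\newblock Can {LLMs} be used to simplify algorithms? {S}impler algorithms for
vertex coloring and edge connectivity.
\newblock arXiv:2608.10753, 2026.

\bibitem{EIR98}
S.~Even, G.~Itkis, and S.~Rajsbaum.
\newblock On mixed connectivity certificates.
\newblock {\em Theor. Comput. Sci.}, 203(2):253--269, 1998.
\newblock Announced at ESA'95.

\bibitem{FIN93}
A.~Frank, T.~Ibaraki, and H.~Nagamochi.
\newblock On sparse subgraphs preserving connectivity properties.
\newblock {\em J. Graph Theory}, 17(3):275--281, 1993.

\bibitem{Gab95}
H.~N. Gabow.
\newblock A matroid approach to finding edge connectivity and packing
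arborescences.
\newblock {\em J. Comput. Syst. Sci.}, 50:259--273, 1995.

\bibitem{GNT20}
M.~Ghaffari, K.~Nowicki, and M.~Thorup.
\newblock Faster algorithms for edge connectivity via random 2-out contractions.
\newblock In {\em Proc. 31st SODA}, 2020. arXiv:1909.00844.

\bibitem{HLRW24}
M.~Henzinger, J.~Li, S.~Rao, and D.~Wang.
\newblock Deterministic near-linear time minimum cut in weighted graphs.
\newblock In {\em Proc. 35th SODA}, pages 3089--3139, 2024.

\bibitem{HRW20}
M.~Henzinger, S.~Rao, and D.~Wang.
\newblock Local flow partitioning for faster edge connectivity.
\newblock {\em SIAM J. Comput.}, 49(1):1--36, 2020.
\newblock Announced at SODA'17.

\bibitem{JNSY25}
Y.~Jiang, C.~Nalam, T.~Saranurak, and S.~Yingchareonthawornchai.
\newblock Deterministic vertex connectivity via common-neighborhood clustering
and pseudorandomness.
\newblock In {\em Proc. 57th STOC}, pages 2293--2304, 2025.

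\bibitem{Kar00}
D.~R. Karger.
\newblock Minimum cuts in near-linear time.
\newblock {\em J. ACM}, 47(1):46--76, 2000.

\bibitem{KT19}
K.~Kawarabayashi and M.~Thorup.
\newblock Deterministic edge connectivity in near-linear time.
\newblock {\em J. ACM}, 66(1), Article 4, 2019.
\newblock Announced at STOC'15. arXiv:1411.5123.

\bibitem{Li21}
J.~Li.
\newblock Deterministic mincut in almost-linear time.
\newblock In {\em Proc. 53rd STOC}, pages 384--395, 2021.

\bibitem{Ma87}
D.~W. Matula.
\newblock Determining edge connectivity in {$O(nm)$}.
\newblock In {\em Proc. 28th FOCS}, pages 249--251, 1987.

\bibitem{NI92}
H.~Nagamochi and T.~Ibaraki.
\newblock A linear-time algorithm for finding a sparse $k$-connected spanning
subgraph of a $k$-connected graph.
\newblock {\em Algorithmica}, 7:583--596, 1992.

\bibitem{Po73}
V.~D. Podderyugin.
\newblock An algorithm for finding the edge connectivity of graphs.
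\newblock {\em Vopr. Kibern.}, 2:136, 1973.

\bibitem{Sar21}
T.~Saranurak.
\newblock A simple deterministic algorithm for edge connectivity.
\newblock In {\em Proc. 4th SOSA}, 2021. arXiv:2008.08575.

\end{thebibliography}
\end{document}
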